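# Identifying and Estimating Persistence in Fixed-Effects Panels from Survivors Only, under Unspecified Outcome-Dependent Exit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Panel studies of patients, firms and investment funds often retain only the units that survive to the last wave. When exit depends on the outcome, including the value that goes unrecorded at exit, standard estimators of persistence are inconsistent. Existing corrections restrict the exit rule or the error distribution, or use data beyond the survivors' outcomes. In this paper, we study the autoregressive panel model with fixed effects and exchangeable errors of unknown distribution. The probability of exit at each wave is an unspecified function of the current and previous outcomes. We prove that five waves of survivors' outcomes identify the autoregressive coefficient whenever the population is heterogeneous. Both requirements are sharp: identification can fail with four waves, and under a tail condition every coefficient fits the data when there is no heterogeneity. We construct a minimum distance estimator and show that it is root-$n$ consistent and asymptotically normal for smooth densities. The identification result extends to time effects, exit rules with longer memory and, for analytic densities, unknown hard thresholds.

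*Keywords*: dynamic panel; exchangeability; fixed effects; informative dropout; semiparametric identification; survivorship bias

## 1 Introduction

A central question in many longitudinal studies is how much of a shock carries over to the next period, once permanent differences between units are accounted for. The usual tool is an autoregressive model with fixed effects, estimated by differencing and instrumenting (Anderson & Hsiao, 1981; Arellano & Bond, 1991). Units, however, leave the panel because of their outcomes: small firms close, funds with poor returns are liquidated, and patients who deteriorate drop out. The resulting bias has complicated the study of firm growth since Mansfield (1962). Brown et al. (1992) showed that it can create apparent persistence where none exists.

Correcting this bias is difficult because the outcome that triggers exit is not recorded, and many databases omit the exiting units altogether. The observed dependence between successive outcomes then mixes three unknowns: true persistence, the fixed effect, and the exit rule. The classical corrections specify both the error distribution and the exit rule parametrically (Hausman & Wise, 1979; Diggle & Kenward, 1994).

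Several semiparametric approaches are available, each with a further requirement.

- Honoré (1992, 1993) and Hu (2002) exploit the symmetry of the errors across periods, but the censoring or truncation rule must be known.
- Kyriazidou (2001) uses an index model for selection with an excluded regressor.
- Hirano et al. (2001) require a refreshment sample.
- Tang et al. (2003) leave the missingness mechanism unspecified, but use a parametric outcome model. D'Haultfoeuille (2010) uses an instrument that is also recorded for nonrespondents.
- Sasaki (2015) allows nonparametric dynamics. In his basic model, exit depends on a latent type and the last recorded outcome.
- Zhang et al. (2016) identify additive noise models under unknown outcome-dependent selection, apart from exceptions that include normal errors. Their models have no fixed effects.

To our knowledge, it has remained open whether survivors' outcomes alone determine persistence when the errors, the fixed effects and the exit rule are all unspecified.

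In this paper, we show that they do, we determine how many waves are needed, and we give a root-$n$ estimator. We use no instrument, refreshment sample, completeness condition or assumption of non-normality. Two familiar devices enter the argument. One is the exchange of errors between periods, as in Honoré (1993) and Hu (2002). The other is the invariance of odds ratios to outcome-dependent selection (Chen, 2007). The new step is to combine two such exchanges. If two coefficients both fit the data, certain observable log odds ratios must be periodic with incommensurable periods, which is possible only in a homogeneous population.

## 2 Semiparametric Modeling of a Dynamic Outcome among Survivors

### 2.1 Notation and Model

Let $Y_0,\dots,Y_T$ be the outcomes of a unit at $T+1$ waves. Unless stated otherwise, $T=4$. We assume
$$Y_t=\rho Y_{t-1}+R_t,\qquad t=1,\dots,T,\qquad |\rho|<1. \tag{1}$$
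The vector $(Y_0,R_1,\dots,R_T)$ has an unknown positive density $H(y_0;r_1,\dots,r_T)$ that is symmetric in $r_1,\dots,r_T$. The leading case is $R_t=\alpha+\varepsilon_t$, where the fixed effect $\alpha$ may be related to $Y_0$ in any way. Unit-specific error variances and shapes are also allowed. We call the population *homogeneous* if the $R_t$ are independent, identically distributed and independent of $Y_0$. Otherwise we call it *heterogeneous*.

Given its outcome path, a unit present at wave $t-1$ remains at wave $t$ with probability $s_t(Y_{t-1},Y_t)$. The $s_t$ are unknown measurable functions with values in $(0,1]$. We observe $n$ independent paths of units that remain to the end. Their density is
$$p(y)\propto H(y_0;\,y_1-\rho y_0,\dots,y_T-\rho y_{T-1})\prod_{t=1}^T s_t(y_{t-1},y_t). \tag{2}$$
Nothing is known about the other units, not even their number. A value $b\in(-1,1)$ is *compatible* with $p$ if (2) holds almost everywhere with $b$ in place of $\rho$, for some such $H$ and $s_t$.

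**Remark 1.** Suppose the $\varepsilon_t$ are independent, identically distributed and independent of $(\alpha,Y_0)$. Then heterogeneity means exactly that $\alpha$ is not constant. Indeed, independence of $R_1$ and $R_2$ forces $P(R_1\le r\mid\alpha)$ to have variance zero for every $r$.

**Remark 2.** The survival probability may contain a further positive factor $s_0(Y_0,\alpha)$, since this only reweights $H$. Likewise, the last five waves of a longer panel satisfy (2). In that case $H$ refers to the units that reach the first of these five waves.

### 2.2 Identification

Write $x=(y_0,y_1)$ and $z=(y_3,y_4)$. Consider two survivors with the same $y_2$ and $z$ but different early outcomes $x$ and $\tilde x$. They face the same selection at waves 3 and 4. Hence $s_3$ and $s_4$ cancel from
$$\log p(x,y_2,z)-\log p(\tilde x,y_2,z). \tag{3}$$
As a function of $z$, the contrast (3) is therefore unchanged when the last two innovations are exchanged. That exchange is a reflection of the $z$-plane which depends on $\rho$. Exchanging the first two innovations gives a second restriction. Together, these restrictions determine $\rho$.

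**Theorem 1.**

*(a) With five waves, if the population is heterogeneous, then $\rho$ is the only value compatible with $p$.*

*(b) Suppose the population is homogeneous, with innovation density $f$. If $E|Y_0|^j<\infty$ and $\sup_r|r|^jf(r)<\infty$ for all $j\ge0$, then every $b\in(-1,1)$ is compatible with $p$.*

*(c) With four waves, for any $\rho\ne b$ there are two heterogeneous normal random-intercept models, with coefficients $\rho$ and $b$, and two exit rules that give the same $p$.*

The proof is in the Appendix. The tail condition in (b) serves only to keep the alternative survival probabilities below one. If the $s_t$ are regarded as arbitrary positive weights, then $\rho$ is identified from five waves if and only if the population is heterogeneous.

### 2.3 Estimation

For a candidate value $b$, let
$$d_b(y)=y_2-(1+b)y_1+by_0,\qquad e_b(y)=y_4-(1+b)y_3+by_2 .$$
The linear involutions that exchange the first two and the last two innovations are
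$$A_by=y+d_b(y)\,\big(0,\,1,\,b-1,\,b(b-1),\,b^2(b-1)\big),\qquad B_by=y+e_b(y)\,(0,0,0,1,b-1).$$
With $\partial_t=\partial/\partial y_t$, define
$$G=\nabla_x\log p,\qquad K_b=\nabla_z\{(1+b)\partial_0+b\,\partial_1\}\log p .$$
We show in the Appendix that
$$G=G\circ B_\rho,\qquad K_\rho=K_\rho\circ A_\rho. \tag{4}$$
Clearing denominators gives the $\mathbb R^4$-valued function
$$M_b(p)=\Big(p\,(p\circ B_b)\,\{G-G\circ B_b\},\ \ p^2\,(p\circ A_b)^2\,\{K_b-K_b\circ A_b\}\Big).$$
This is a polynomial in $p$ and its first two derivatives, evaluated at $y$, $A_by$ and $B_by$. It is therefore defined for any smooth function in place of $p$, positive or not.

Let $\widehat p$ be a kernel estimator of $p$, and let $\varphi$ be the standard normal density on $\mathbb R^5$. For a compact interval $\Theta\subset(-1,1)$, we estimate $\rho$ by
$$\widehat\rho\in\arg\min_{b\in\Theta}Q(b;\widehat p),\qquad Q(b;f)=\int|M_b(f)|^2\varphi\,dy. \tag{5}$$
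The minimization is one-dimensional, and neither $H$ nor the $s_t$ is estimated.

### 2.4 Asymptotic Properties

**Theorem 2.** *Suppose the population is heterogeneous and conditions (C1)–(C3) of the Appendix hold. Then $n^{1/2}(\widehat\rho-\rho)$ converges in distribution to a centered normal law with variance $\Sigma/J^2$. The quantities $J>0$ and $\Sigma$ are given in the Appendix, and their plug-in estimators are consistent.*

No separate rank condition is needed, because heterogeneity implies $J>0$.

## 3 Time Effects, Longer Memory and Hard Thresholds

Outcomes may drift over time, and exit may respond to more than two recent values. We therefore consider
$$Y_t=\rho Y_{t-1}+\lambda_t+R_t, \tag{6}$$
with unknown time effects $\lambda_t$. We let $s_t$ be an unknown function of $Y_{\max(t-\ell,0)},\dots,Y_t$ for a known $\ell\ge1$. The range of $\rho$ is $(-1,1)$ if $\ell=1$, and $(-1,1)\setminus\{0\}$ if $\ell\ge2$.

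**Theorem 3.**

*(a) With $\ell+4$ waves, $\rho$ is identified in every heterogeneous population.*

*(b) With $\ell+3$ waves, the failure in Theorem 1(c) occurs.*

*(c) If the population densities $H$ are required to be real analytic, then (a) remains true when the $s_t$ may vanish, provided $p$ is positive on some open cube.*

Part (c) covers units that are removed when their outcome crosses an unknown threshold. Strictly exogenous covariates can be handled by conditioning on their path, since $\lambda_t$, $H$ and $s_t$ may then depend on that path freely.

## 4 An Exact Illustration

Let $Y_t=\alpha+\varepsilon_t$ for $t=0,\dots,4$, with all terms independent and standard normal, so that $\rho=0$. Suppose exit occurs only at the last wave, with $s_4=\exp(-\kappa Y_4^2/2)$. The survivors are then jointly normal. With $c=\kappa/(1+2\kappa)$,
$$\operatorname{var}(Y_2)=2-c,\qquad \operatorname{cov}(Y_2,Y_3)=1-c,\qquad \operatorname{cov}(Y_2,Y_4)=1-2c .$$
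The Anderson–Hsiao estimand for the last wave is
$$\operatorname{cov}(Y_2,Y_4-Y_3)/\operatorname{cov}(Y_2,Y_3-Y_2)=c.$$
For $\kappa=1/4$, about 82% of units survive, and the apparent persistence is $1/6$.

In any normal random-intercept model, $\log H$ contains a term $\theta(r_1+\dots+r_4)^2/2$ with $\theta>0$. For every smooth exit rule of the form in (2), this gives
$$\partial_1\partial_3\log p=\theta(1-\rho)^2,\qquad \partial_1\partial_4\log p=\theta(1-\rho).$$
The ratio of these derivatives recovers $1-\rho$. In the example both equal $1/6$ for every $\kappa$, so $\rho=0$ is recovered. The fixed effect creates dependence between distant waves that an exit rule with short memory cannot imitate.

## 5 Discussion

We have shown that persistence can be separated from survivorship bias without specifying how outcomes drive exit. First, the result holds for every exchangeable error law with a positive density, including the normal law. Second, heterogeneity is the source of identification, and the required number of waves is exact. Third, for smooth densities the parametric rate is attained in every heterogeneous population.

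The approach also has limitations. The dynamics are linear, unit roots are excluded, and the fixed effect may enter survival only through a separate factor. The estimator uses a five-dimensional density estimate and strong smoothness conditions, and we do not claim that it is efficient. Its limit theory is pointwise, so the approximation may be poor near a homogeneous population. We have not studied its finite-sample behavior.

## Appendix

The following conditions are used only for Theorem 2.

(C1) The density $p$ is everywhere positive and has bounded continuous derivatives up to order 12.

(C2) The true value $\rho$ lies in the interior of $\Theta$.

(C3) The kernel $k$ is infinitely differentiable, has compact support in $\mathbb R^5$ and integrates to one. Its moments of orders $1,\dots,11$ vanish, and the bandwidth is $h=n^{-1/22}$.

### Notation and Lemmas

We work in the setting of Section 3, with $m=\ell+1$ and $T=m+2$. Write
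$$x=(y_0,y_1),\qquad v=(y_2,\dots,y_m),\qquad z=(y_{m+1},y_{m+2}),$$
and call $(x,v)$ a history. For a coefficient $a$, with its own time effects $\lambda^a_t$, put
$$r^a_t=y_t-ay_{t-1}-\lambda^a_t,\qquad d_a=r^a_2-r^a_1,\qquad e_a=r^a_T-r^a_{T-1},\qquad w_a=(1,a-1).$$

Exchanging the last two innovations fixes the history and maps $z$ to
$$\tau_{a,v}(z)=z+e_a(v,z)\,w_a,\qquad e_a(v,z)=z_2-(1+a)z_1+ay_m+\text{const}.$$
This map is an affine involution.

Exchanging the first two innovations fixes $y_0$, adds $d_a$ to $y_1$, and adds $-(1-a)a^{t-2}d_a$ to $y_t$ for $t\ge2$, with $0^0=1$. It maps the history to $(x^*,v^*)$ and maps $z$ to $z+\kappa_a(a,a^2)$, where
$$\kappa_a=-(1-a)a^{m-2}d_a$$
is the change in $y_m$. The value $v^*$ depends only on $v$ and $d_a$.

For a finite measurable function $u$, let $D_{x,\tilde x,v}(z)=u(x,v,z)-u(\tilde x,v,z)$. We say that $u$ has *property* $S(a)$ if there is a set $\mathcal G$ of histories, with null complement, such that the following hold for all $(x,v),(\tilde x,v)\in\mathcal G$.

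(i) $D_{x,\tilde x,v}\circ\tau_{a,v}=D_{x,\tilde x,v}$ almost everywhere.

(ii) If $d_a(x,v)=d_a(\tilde x,v)$ and both exchanged histories lie in $\mathcal G$, then $D_{x^*,\tilde x^*,v^*}\{z+\kappa_a(a,a^2)\}-D_{x,\tilde x,v}(z)$ is almost everywhere constant in $z$.

**Lemma 1.** *Suppose $u=F(y_0;r^a_1,\dots,r^a_T)+\sum_t\sigma_t$ almost everywhere. Suppose $F$ is symmetric in the innovations and $\sigma_t$ depends only on $y_{\max(t-\ell,0)},\dots,y_t$. Then $u$ has property $S(a)$.*

*Proof.* Let $\mathcal G$ contain the histories at which the representation holds for almost every $z$. The terms $\sigma_{m+1}$ and $\sigma_{m+2}$ do not involve $x$, so they cancel from $D$. The other $\sigma_t$ do not involve $z$. Up to a constant in $z$, the function $D$ is thus a difference of two values of $F$. Symmetry of $F$ in the last two innovations gives (i), and symmetry in the first two gives (ii). ∎

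The next lemma uses the classical method of successive differences, familiar from proofs of the Darmois–Skitovich theorem.

**Lemma 2.** *Let $L_1,\dots,L_4$ be rank-two lattices in $\mathbb R^2$ such that $L_i+L_j$ is dense for $i\ne j$. Let $P_j$ be finite, measurable and $L_j$-periodic almost everywhere. If $P_1+\dots+P_4=0$ almost everywhere, then each $P_j$ is almost everywhere constant.*

*Proof.* Write $\Delta_qf=f(\cdot+q)-f$. For $q_j\in L_j$ we have $\Delta_{q_2}\Delta_{q_3}\Delta_{q_4}P_1=0$. Regard $P_1$ as a function on the torus $\mathbb R^2/L_1$. We use two facts.

First, a measurable function on the torus that is invariant under a dense set of translations is constant. To see this, apply continuity of translation in $L^1$ to its arctangent. Second, if $\Delta_qf$ is a constant $c$, then $f$ and $f+c$ have the same distribution, so $c=0$.

It follows that $\Delta_{q_3}\Delta_{q_4}P_1$ is constant, and hence zero. In the same way $\Delta_{q_4}P_1=0$, and so $P_1$ is constant. The argument is symmetric in the indices. ∎

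**Lemma 3.** *Let $\rho\ne b$ lie in the parameter range. If $u$ has properties $S(\rho)$ and $S(b)$, then $D_{x,\tilde x,v}$ is almost everywhere constant for almost every $(x,\tilde x,v)$.*

*Proof.* Let $\mathcal G$ be the intersection of the two sets of histories. Take $(x,v),(\tilde x,v)\in\mathcal G$ with a common value $d$ of $d_\rho$, and suppose their $\rho$-exchanged histories also lie in $\mathcal G$. Put $D=D_{x,\tilde x,v}$ and $\zeta=\kappa_\rho(\rho,\rho^2)$.

By $S(b)$(i), $D$ is invariant under $\tau_{b,v}$. By $S(\rho)$(ii), and $S(b)$(i) at the exchanged histories, $D$ is also invariant under
$$\tilde\tau(z)=\tau_{b,v^*}(z+\zeta)-\zeta=\tau_{b,v}(z)+\kappa_\rho\{\rho^2-(1+b)\rho+b\}\,w_b .$$
The expression in braces equals $(1-\rho)(b-\rho)$. Therefore $\tilde\tau\circ\tau_{b,v}$ is translation by $c\,d\,w_b$, where
$$c=-(1-\rho)^2\rho^{m-2}(b-\rho)\ne0 .$$

By $S(\rho)$(i), $D$ is invariant under $\tau_{\rho,v}$. Conjugating the translation by this map gives a second period $c\,d\,w'$, where $w'=w_b+(b-\rho-2)w_\rho$. The vectors $w_b$ and $w'$ are linearly independent, because $b\ne\rho$ and $|b-\rho|<2$. Thus $D$ is $dL$-periodic for the fixed lattice $L=c(\mathbb Zw_b+\mathbb Zw')$.

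Reversing the roles of $\rho$ and $b$ gives a fixed lattice $L'$ with the corresponding property. A contrast between histories with a common value $d'$ of $d_b$ is $d'L'$-periodic.

For fixed $v$, the map $x\mapsto(d_\rho,d_b)$ is affine with determinant $b-\rho$, so it is a coordinate system. Write $U(d,d')$ for $u(x,v,\cdot)$ in these coordinates. For almost every $(v,d_1,d_2,d'_1,d'_2)$, the four histories with coordinates $(d_i,d'_j)$ lie in $\mathcal G$, as do their images under both exchanges. Define
$$\begin{aligned}P_1&=U(d_1,d'_1)-U(d_1,d'_2), & P_2&=U(d_2,d'_2)-U(d_2,d'_1),\\ P_3&=U(d_2,d'_1)-U(d_1,d'_1), & P_4&=U(d_1,d'_2)-U(d_2,d'_2).\end{aligned}$$
These functions sum to zero. They are periodic under $d_1L$, $d_2L$, $d'_1L'$ and $d'_2L'$, respectively.

For any two rank-two lattices $N$ and $N'$, the group $N+tN'$ is dense for all but countably many $t$. Indeed, if it is not dense, some nonzero $\xi$ in the dual lattice of $N$ satisfies $t\langle\xi,N'\rangle\subset\mathbb Z$. There are countably many such $\xi$, and each allows countably many $t$.

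Lemma 2 therefore applies for almost every choice of the parameters. It shows that $P_1+P_4=U(d_1,d'_1)-U(d_2,d'_2)$ is constant. ∎

**Lemma 4.** *Let $u$ be as in Lemma 1, with $a=\rho$ and $F=\log H$. If $D_{x,\tilde x,v}$ is almost everywhere constant for almost every $(x,\tilde x,v)$, then the population is homogeneous.*

*Proof.* Let $g$ be the conditional density under $H$ of $(R_{T-1},R_T)$ given $(Y_0,R_1,\dots,R_m)$. By hypothesis, $g$ depends on the conditioning values only through $v$, that is, through $(y_2,r_3,\dots,r_m)$. Here
$$y_2=\rho^2y_0+\rho r_1+r_2+\text{const}.$$
By symmetry, $g$ is unchanged when $y_2$ is replaced by $y_2^*=\rho^2y_0+\rho r_2+r_1+\text{const}$. Since $\rho^2\neq1$, the triple $(y_0,y_2,y_2^*)$ is a coordinate system for $(y_0,r_1,r_2)$. Hence $g$ does not depend on $(y_0,r_1,r_2)$. By symmetry it depends on none of $r_1,\dots,r_m$.

By exchangeability, every pair $(R_i,R_j)$ is therefore independent of all the remaining variables, including $Y_0$. Applying this to a pair that contains $R_i$ but not $R_j$ shows that $R_i$ and $R_j$ are independent. Each $R_i$ is thus independent of all the other variables, which is homogeneity. ∎

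### Proof of Theorems 1 and 3

*Theorems 1(a) and 3(a).* Suppose that $b\ne\rho$ is also compatible with $p$. By Lemma 1, $\log p$ has properties $S(\rho)$ and $S(b)$. Lemmas 3 and 4 then show that the population is homogeneous, a contradiction.

*Theorem 1(b).* Let $\tilde f$ be the standard Cauchy density and $\omega(y)=1+y^2$. Put $r_t=y_t-\rho y_{t-1}$ and $\tilde r_t=y_t-by_{t-1}$, and define
$$\tilde s_t=c_t\,s_t\,\frac{f(r_t)}{\tilde f(\tilde r_t)}\,\frac{\omega(y_t)^{4-t}}{\omega(y_{t-1})^{5-t}} .$$
Both $1/\tilde f(\tilde r_t)$ and $\omega(y_t)$ are at most $C\omega(r_t)\omega(y_{t-1})$. Hence $\tilde s_t\le Cc_tf(r_t)\omega(r_t)^{5-t}$, which is at most one for small $c_t>0$.

Give $Y_0$ a density proportional to its original density times $\omega^4$, and take independent innovations with density $\tilde f$. The powers of $\omega$ telescope, and the survivors' density is again $p$. If the weights need not be bounded, omit the powers of $\omega$; no tail condition is then required.

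*Theorems 1(c) and 3(b).* Let $T=\ell+2$, with no time effects. For $a\in\{\rho,b\}$ and small $\eta>0$, define
$$H_a\propto\exp\Big\{-y_0^2-\frac12\sum_t(r^a_t)^2+\frac{\eta}{2(1-a)}\Big(ay_0+\sum_tr^a_t\Big)^2\Big\}.$$
This is a normal density. Given $Y_0$, the innovations have a common mean and covariance $I+\gamma\mathbf 1\mathbf 1^{\sf T}$ with $\gamma>0$. It is therefore a heterogeneous random-intercept model.

We have $ay_0+\sum_t r^a_t=(1-a)(y_1+\dots+y_{T-1})+y_T$. So the only term of $\log H_a$ linking waves more than $\ell$ apart is $\eta y_1y_T$, which is the same for both values of $a$. Consequently
$$\log H_\rho-\log H_b=\sum_tq_t,$$
where $q_t$ depends only on $y_{\max(t-\ell,0)},\dots,y_t$. The exit rules $s_t=\min(1,e^{-q_t})$ and $\tilde s_t=\min(1,e^{q_t})$ satisfy $H_\rho\prod_t s_t=H_b\prod_t\tilde s_t$.

*Theorem 3(c).* Suppose two models, with coefficients $\rho\ne b$, give the same $p$. Let $W=\log H_\rho-\log H_b$, regarded as an analytic function of $y$. Almost everywhere on the cube, $W$ is a sum of functions of $\ell+1$ consecutive coordinates. Its mixed differences in $y_i$ and $y_j$ therefore vanish on the cube whenever $|i-j|>\ell$. By analyticity, $\partial_i\partial_jW=0$ everywhere for such $i,j$.

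Expand $W$ by inclusion–exclusion about the origin. Every term that involves two such coordinates vanishes, so $W$ is globally a sum of functions of $\ell+1$ consecutive coordinates. Thus $u=\log H_\rho$ has the form in Lemma 1 for both $\rho$ and $b$. Lemmas 3 and 4 give homogeneity, a contradiction. ∎

### Proof of (4) and Theorem 2

Here $\ell=1$, there are no time effects, and $u=\log p$ is smooth.

*Step 1: global identification.* For fixed $y_2$, two values of $x$ have the same $d_b$ exactly when they differ by a multiple of $(1+b,b)$. By continuity, $S(b)$(i) is equivalent to $G=G\circ B_b$, and $S(b)$(ii) is equivalent to $K_b=K_b\circ A_b$. In each case one direction follows by differentiation and the other by integration.

Lemma 1 now gives (4), so $Q(\rho;p)=0$. Lemmas 3 and 4 give $Q(b;p)>0$ for $b\ne\rho$.

*Step 2: local identification.* A dot denotes $\partial/\partial b$. Define
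$$J=\int|\dot M_\rho(p)|^2\varphi\,dy,$$
and suppose that $J=0$. By (4) and positivity of $p$, the $b$-derivatives of $G-G\circ B_b$ and $K_b-K_b\circ A_b$ vanish identically at $b=\rho$.

The first of these says that each component of $G$ has zero derivative along the vector field $\dot B_\rho B_\rho y$. This field lies in the $z$-plane and equals
$$\Omega(y)=\{y_2-y_3-e_\rho(y)\}\,w_\rho-e_\rho(y)\,(0,1).$$
Hence $K_\rho(y)$ and $\dot K(y)=\nabla_z(\partial_0+\partial_1)u(y)$ are both orthogonal to $\Omega(y)$.

The map $A_\rho$ preserves $e_\rho$ and changes $y_2-y_3$ by $-(1-\rho)^2d_\rho$. So
$$\Omega(A_\rho y)-\Omega(y)=-(1-\rho)^2d_\rho(y)\,w_\rho .$$
The vectors $\Omega(y)$ and $\Omega(A_\rho y)$ thus span $\mathbb R^2$ whenever $d_\rho(y)e_\rho(y)\ne0$. Since $K_\rho=K_\rho\circ A_\rho$, the vector $K_\rho(y)$ is orthogonal to both, and so $K_\rho\equiv0$.

It follows that $K_b=(b-\rho)\dot K$. The vanishing of the second $b$-derivative above now reads $\dot K=\dot K\circ A_\rho$, and the same argument gives $\dot K\equiv0$. The vectors $(1+\rho,\rho)$ and $(1,1)$ are independent, so $\nabla_z\nabla_xu\equiv0$. Lemma 4 then gives homogeneity, a contradiction. Therefore $J>0$.

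*Step 3: bounds and consistency.* For a small fixed $c>0$, put
$$\|f\|_j=\max_{|\beta|\le j}\Big(\int|\partial^\beta f|^{16}e^{-c|y|^2}dy\Big)^{1/16},\qquad \delta=\widehat p-p .$$
The usual bias bound and Rosenthal's inequality, with $nh^5\to\infty$, give
$$\|\delta\|_j=O_p\{h^{12-j}+(nh^{5+2j})^{-1/2}\},\qquad j\le5 .$$
In particular, $\|\delta\|_5=o_p(1)$ and $\|\delta\|_2\|\delta\|_3=O_p(n^{-6/11})$.

The $i$th derivative in $b$ of $Q(b;f)$ is a finite sum of integrals against $\varphi$ times a polynomial. Each integrand is a product of at most eight factors of the form $\partial^\beta f$, with $|\beta|\le2+i$, evaluated at $y$, $A_by$ or $B_by$. The maps $A_b$ and $B_b$ are uniformly bounded involutions on $\Theta$. Hölder's inequality therefore shows that $Q(\cdot;\widehat p)$ and its first two derivatives converge in probability, uniformly on $\Theta$, to those of $Q(\cdot;p)$. By Step 1, $\widehat\rho\to\rho$ in probability. Also $\ddot Q(\rho;p)=2J$.

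*Step 4: linearization.* Expand $\dot Q(\rho;p+\delta)$ in powers of $\delta$. The constant term is zero. Each product contains at most one derivative of order three, so the terms of degree at least two total $O_p(\|\delta\|_2\|\delta\|_3)=o_p(n^{-1/2})$.

Because $M_\rho(p)=0$, the linear term is
$$2\int\dot M_\rho(p)^{\sf T}\,\frac{d}{dt}M_\rho(p+t\delta)\Big|_{t=0}\,\varphi\,dy=2\int\psi\,\delta\,dy .$$
This identity defines $\psi$, by changing variables with $A_\rho$ and $B_\rho$ and integrating by parts at most twice. The function $\psi$ involves derivatives of $p$ up to order five. It is continuous, bounded and integrable. Each component of $M_\rho$ is a homogeneous polynomial that vanishes at $p$, so $\int\psi p\,dy=0$.

Let $\mathbf Y_1,\dots,\mathbf Y_n$ be the observed paths, and put $\psi_h(y)=\int\psi(y+ht)k(t)\,dt$. Then
$$\int\psi\,\widehat p\,dy=n^{-1}\sum_i\psi_h(\mathbf Y_i).$$
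The mean of this average is $O(h^{12})=o(n^{-1/2})$. Moreover, $\psi_h\to\psi$ pointwise and boundedly, so $\operatorname{var}\{(\psi_h-\psi)(\mathbf Y_1)\}\to0$. Therefore
$$\dot Q(\rho;\widehat p)=\frac2n\sum_{i=1}^n\psi(\mathbf Y_i)+o_p(n^{-1/2}).$$
By (C2), $\dot Q(\widehat\rho;\widehat p)=0$ with probability tending to one. The mean value theorem and Step 3 give
$$n^{1/2}(\widehat\rho-\rho)=-J^{-1}n^{-1/2}\sum_{i=1}^n\psi(\mathbf Y_i)+o_p(1).$$
The central limit theorem yields the stated limit, with $\Sigma=\int\psi^2p\,dy$.

Finally, $J$ and $\Sigma$ are sums of integrals, with Gaussian weights, of products of at most fifteen derivatives of $p$ of order at most five. They are continuous in the coefficient. The Hölder argument of Step 3, together with $\|\delta\|_5=o_p(1)$, shows that substituting $(\widehat\rho,\widehat p)$ estimates them consistently. ∎
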